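\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\e}{\epsilon}
\newcommand{\dee}{\mathrm d}
\newcommand{\lbar}{\overline\lambda}
\newcommand{\lund}{\underline\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\newtheorem{aproposition}[atheorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
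\numberwithin{equation}{section}

\title{Lyapunov exponents in arbitrary norms:\\ tight errors and exact formulas without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the growth of a stationary product of operators on a Banach space depends on the norm used to measure it. Above the index of compactness, the logarithms of the norms of solutions and of the singular values change only by tight errors when the norm is replaced by any lower semicontinuous norm that is finite along the cocycle. The second norm need not be comparable with the first, and no moment condition is imposed in it. For a cocycle acting on two densely nested spaces we give exact formulas for both Lyapunov spectra, with no compactness assumption, and determine all pairs of spectra that occur. Examples show that the thresholds and the modes of convergence cannot be improved. The results strengthen theorems of Blumenthal and Punshon-Smith and of Gonz\'alez-Tokman and Quas. We apply them to advection diffusion by bounded stationary velocity fields.
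\end{abstract}

\section{Introduction}

Let $v(t)=S(t)v_0$ solve a linear equation
\[
\frac{\dee}{\dee t}v(t)=L(t)v(t)
\]
on a Banach space $(W,\|\cdot\|)$, with coefficients that are stationary in time. Under a logarithmic moment condition, the singular values of $S(t)$ have exponential growth rates $\chi_1\ge\chi_2\ge\cdots$. Their limit $\kappa$ plays the role of the essential spectral radius, and equals $-\infty$ when the solution operators are compact. By the Multiplicative Ergodic Theorem (MET), the $\chi_k$ above $\kappa$ are also the growth rates of individual solutions. All these numbers are defined through a norm, and in infinite dimensions there are many inequivalent norms to choose from.

\subsubsection*{Lyapunov exponents in a second norm}

Blumenthal and Punshon-Smith \cite{BPS} proved that the exponents are the same on two densely nested spaces with separable duals, provided that the solution operators are compact and satisfy the moment condition on \emph{both} spaces. Gonz\'alez-Tokman and Quas \cite{GTQ21} have a quasi-compact version over an invertible base. These theorems say that the logarithms of the two norms of a solution differ by $o(t)$. Our first result needs hypotheses in only \emph{one} norm, and replaces $o(t)$ by $O(1)$ in probability.

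\begin{informal}
Assume the moment condition in the norm $\|\cdot\|$. Let $\|\cdot\|'$ be any lower semicontinuous norm in which solutions become finite. Then for every solution whose exponent exceeds $\kappa$, the sequence
\[
\log\|v(n)\|'-\log\|v(n)\|
\]
is tight. The same holds for every singular value of $S(n)$ whose exponent exceeds $\kappa$.
\end{informal}

Thus the fluctuations of the finite-time exponents, for instance a central limit theorem, are as intrinsic as the exponents themselves. The exponents can even be computed with no norm at all, from matrix coefficients of $S(n)$.

\subsubsection*{Beyond compactness}

Many dissipative equations, such as the heat equation on $\R^d$, have $\chi_1=\kappa$. The results above say nothing about them. Our second result applies to every equation.

\begin{informal}
Assume the moment condition on $V$ and on $B$, where $V\subset B$ is dense. Let $\mu_k$ be the upper growth rate of the $k$-th singular value of $S(n):V\to B$. Then
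\[
\chi_k^V=\max\{\mu_k,\theta\},\qquad \chi_k^B=\max\{\mu_k,\theta^*\}\qquad\text{for all }k,
\]
where $\theta$ is the best contraction rate in a Lasota--Yorke inequality for the pair $(V,B)$, and $\theta^*$ is its dual. The two spectra coincide if and only if $\kappa^V=\kappa^B$.
\end{informal}

So a change of space can do only one thing to the spectrum: it can move the level at which a fixed sequence is truncated. We show that every such pair of truncations occurs.

\subsection{Applications}

For a passive scalar on $\T^d$, it is shown in \cite{BPS} that the decay rate is the same in $H^s$ for $|s|\le\gamma$, if $\gamma>1+d/2$ and the $H^\gamma$ norm of the velocity has a first moment. Our comparison in probability requires only a bounded velocity field, and no moments. It covers all $s\le1$, and all $s\in\R$ when the velocity is smooth. In particular, the filamentation length $\|f_n\|_{H^{-1}}/\|f_n\|_{L^2}$ stays away from zero in probability whenever the scalar decays at a finite exponential rate.

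\subsubsection*{Plan for the paper}

Section \ref{sec:results} gives the setting, the statements and a comparison with earlier work. Sections \ref{sec:A} and \ref{sec:C} prove the two main theorems. Section \ref{sec:sharp} contains the examples showing sharpness, and Section \ref{sec:app} treats passive scalars.

\section{Abstract setting and statement of results}\label{sec:results}

\subsection{Background on cocycles and their exponents}

Let $T$ be a measure-preserving transformation of a probability space $(X,\mathscr F,m)$. It need not be invertible or ergodic. Let $W$ be a real or complex Banach space. Given $A:X\to L(W)$, write $A^n_x=A_{T^{n-1}x}\cdots A_x$. We call $A$ an \emph{integrable cocycle on $W$} if
\begin{itemize}
\item[(1)] either $W$ is separable and $x\mapsto A_xv$ is measurable for each $v$, or $A$ has separable range and is measurable for the operator norm; and
\item[(2)] $\int\log^+\|A_x\|\,\dee m(x)<\infty$.
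\end{itemize}

The singular values (Bernstein numbers) of an operator $L:Y\to Z$ between normed spaces are
\[
s_k(L)=\sup_{E\subset Y,\ \dim E=k}\ \inf_{v\in E,\ \|v\|=1}\|Lv\| ,
\]
with $s_k(L)=0$ if $\dim Y<k$. In particular $s_1(L)=\|L\|$. For an integrable cocycle, the limits
\[
\chi_k(x)=\lim_{n\to\infty}\frac1n\log s_k(A^n_x),\qquad \kappa(x)=\lim_{k\to\infty}\chi_k(x)
\]
exist in $[-\infty,\infty)$ almost everywhere and are $T$-invariant (Section \ref{sec:prelim}). We write $\lbar(x,v)$ and $\lund(x,v)$ for the upper and lower limits of $\frac1n\log\|A^n_xv\|$, and $\lambda(x,v)$ when they agree. A superscript indicates the space or norm in use.

The $\chi_k>\kappa$ are the exponents of the MET, listed with multiplicity, and $\lbar=\lund$ whenever $\lbar>\kappa$. The number $\kappa$ is Thieullen's index of compactness, so $\kappa=-\infty$ for compact cocycles. See \cite{Th,Bl,Lee,Za} for these facts, which are not used in Sections \ref{sec:A}--\ref{sec:sharp}.

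\begin{definition}\label{def:tight}
A sequence of measurable functions $Q_n:X\to[0,\infty]$ is \emph{tight on} $Y\in\mathscr F$ if
\begin{itemize}
\item[(i)] $\lim_{c\to\infty}\limsup_{n\to\infty}m(Y\cap\{Q_n>c\})=0$, and
\item[(ii)] for a.e.\ $x\in Y$, the upper density of $\{n:Q_n(x)>c\}$ tends to $0$ as $c\to\infty$.
\end{itemize}
It is \emph{tight on average on} $Y$ if $\lim_{c\to\infty}\limsup_{K\to\infty}\frac1K\sum_{n=1}^Km(Y\cap\{Q_n>c\})=0$.
\end{definition}

Both properties pass to countable unions of sets $Y$.

\subsection{Statement of main results}

Let $A$ be an integrable cocycle on $W$. We measure the output in a second norm, and allow the input to be restricted to a dense class of data.
\begin{itemize}
\item[(3)] $\|\cdot\|':W\to[0,\infty]$ is a lower semicontinuous norm, which may take the value $\infty$, and
\[
m\Big\{x:\sup_{\|v\|\le1}\|A^n_xv\|'<\infty\Big\}\to1\qquad\text{as }n\to\infty .
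\]
\item[(4)] $D$ is a normed space and $I:D\to W$ is bounded with dense range.
\end{itemize}
Every norm weaker than $\|\cdot\|$ satisfies (3). So do the stronger norms into which a parabolic equation regularizes. We write $s_k'$ for singular values computed with $\|\cdot\|'$ on the target.

\begin{atheorem}\label{thm:A}
Assume \textup{(1)--(4)}.
\begin{itemize}
\item[(a)] For each $\beta\in\R$ there are measurable $M_n:X\to[1,\infty]$, tight on $\{\kappa<\beta\}$, such that whenever $M_n(x)<\infty$, every $v\in W$ satisfies
\[
\|A^n_xv\|'\le M_n(x)\|A^n_xv\|+e^{\beta n}\|v\|,\qquad
\|A^n_xv\|\le M_n(x)\|A^n_xv\|'+e^{\beta n}\|v\| .
\]
In particular, if $\lund(x,v)>\beta$, then for all large $n$
\[
\frac1{2M_n(x)}\le\frac{\|A^n_xv\|'}{\|A^n_xv\|}\le2M_n(x).
\]
\item[(b)] For each $k$, the sequence $|\log s_k'(A^n_xI)-\log s_k(A^n_x)|$ is tight on $\{\chi_k>\kappa\}$.
\item[(c)] If $\|\cdot\|'\le C\|\cdot\|$, then for a.e.\ $x$, all $k\ge1$ and all $v\in W$,
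\[
\chi_k=\max\Big\{\kappa,\ \limsup_{n\to\infty}\frac1n\log s_k'(A^n_xI)\Big\},\qquad
\max\{\kappa,\lbar(x,v)\}=\max\{\kappa,\lbar{}'(x,v)\}.
\]
\end{itemize}
\end{atheorem}

The cocycle is not assumed to be bounded for $\|\cdot\|'$, nor to act on $D$. The finiteness condition in (3) is necessary for (a).

\begin{acorollary}\label{cor:B}\
\begin{itemize}
\item[(a)] Let $W_1,W_2$ be Banach spaces, continuously embedded in a Hausdorff topological vector space, with $W_1\cap W_2$ dense in both. Suppose that integrable cocycles on $W_1$ and $W_2$ agree on $W_1\cap W_2$, and put $\bar\kappa=\max\{\kappa^{W_1},\kappa^{W_2}\}$. Then almost everywhere $\max\{\chi_k^{W_i},\bar\kappa\}$ does not depend on $i$, and neither does $\max\{\lbar{}^{W_i}(x,v),\bar\kappa\}$ for any $v\in W_1\cap W_2$. Moreover, $|\log s_k^{W_1}(A^n)-\log s_k^{W_2}(A^n)|$ is tight on $\{\chi_k^{W_1}>\bar\kappa\}$.
\item[(b)] Let $A$ be an integrable cocycle on $W$. Let $(v_j)_{j\ge1}\subset W$ have dense span, and let $(\varphi_i)_{i\ge1}\subset W^*$ separate points. Then almost everywhere on $\{\chi_k>\kappa\}$,
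\[
\chi_1+\dots+\chi_k=\max_{\mathbf i,\mathbf j\in\N^k}\ \limsup_{n\to\infty}\frac1n\log\Big|\det\big(\varphi_{i_a}(A^n_xv_{j_b})\big)_{a,b=1}^k\Big| .
\]
\end{itemize}
\end{acorollary}

\subsubsection{Two nested spaces}

Now let $V\subset B$ be Banach spaces with $\|\cdot\|_B\le\|\cdot\|_V$ and closed unit balls $\Ball_V,\Ball_B$. For an operator $L$ that is bounded on both, set
\begin{align*}
\delta(L)&=\inf\{\rho>0:\text{ for some }c,\ \|Lv\|_V\le\rho\|v\|_V+c\|v\|_B\text{ for all }v\in V\},\\
\delta^*(L)&=\inf\{\rho>0:\text{ for some }c,\ L\Ball_B\subset\rho\Ball_B+c\Ball_V\}.
\end{align*}
We assume that
\begin{itemize}
\item[(5)] $A$ is an integrable cocycle on $B$ that restricts to an integrable cocycle on $V$.
\end{itemize}
Write $s_k^{VB}$ for the singular values of an operator regarded as a map $V\to B$, and define
\[
\theta=\lim_{n\to\infty}\frac1n\log\delta(A^n_x),\qquad
\theta^*=\lim_{n\to\infty}\frac1n\log\delta^*(A^n_x),\qquad
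\mu_k=\limsup_{n\to\infty}\frac1n\log s_k^{VB}(A^n_x).
\]
The first two limits exist by subadditivity (Section \ref{sec:C}).

\begin{atheorem}\label{thm:C}
Assume \textup{(5)}.
\begin{itemize}
\item[(a)] For a.e.\ $x$ and every $v\in V$ with $\lbar{}^V(x,v)>\theta(x)$, we have $\lbar{}^B(x,v)=\lbar{}^V(x,v)$, and the limit $\lambda^B(x,v)$ exists if and only if $\lambda^V(x,v)$ does.
\item[(b)] The sequence $s_k^V(A^n)/s_k^{VB}(A^n)$ is tight on average on $\{\chi_k^V>\theta\}$. The sequence $s_k^B(A^n)/s_k^{VB}(A^n)$ is tight on average on $\{\chi_k^B>\theta^*\}$.
\item[(c)] Almost everywhere, for all $k$,
\[
\chi_k^V=\max\{\mu_k,\theta\}\qquad\text{and}\qquad\mu_k\le\chi_k^B\le\max\{\mu_k,\theta^*\}.
\]
If $V$ is dense in $B$, then $\chi_k^B=\max\{\mu_k,\theta^*\}$, and consequently
\begin{equation}\label{eq:trunc}
\max\{\chi_k^V,\kappa^B\}=\max\{\chi_k^B,\kappa^V\}\qquad\text{for all }k .
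\end{equation}
In that case the two spectra coincide exactly where $\kappa^V=\kappa^B$.
\end{itemize}
\end{atheorem}

If $\theta=\theta^*=-\infty$, then all the $\chi_k$, and the exponents of all vectors of $V$, agree in the two norms. Here are two cases.
\begin{itemize}
\item $V$ is dense and $A$ is compact on both spaces. Then $\theta\le\kappa^V=-\infty$ and $\theta^*\le\kappa^B=-\infty$ by (c). Since the Oseledets filtration consists of sublevel sets of $\lbar$, this gives \cite[Theorem A]{BPS}, without separability of the duals.
\item $T$ is ergodic and $A^N_x(B)\subset V$ on a set of positive measure, for some $N$. On that set $\delta(A^N_x)=\delta^*(A^N_x)=0$ by the closed graph theorem. This case needs no compactness, no density and no moment of $\|A^N_x\|_{B\to V}$.
\end{itemize}

\subsubsection{Sharpness}

\begin{aproposition}\label{prop:D}
There are examples of each of the following kinds, with $V\subset B$ densely embedded separable Hilbert spaces.
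\begin{itemize}
\item[(a)] Let $(p_k)$, $(q_k)$ be nonincreasing sequences in $[-\infty,\infty)$, with limits $p_\infty,q_\infty$, such that $\max\{p_k,q_\infty\}=\max\{q_k,p_\infty\}$ for all $k$. There is a constant cocycle with $\chi_k^V=p_k$ and $\chi_k^B=q_k$. It has a vector with $\lambda^V(v)=\theta=\kappa^V$ and $\lambda^B(v)=-\infty$.
\item[(b)] There is a constant cocycle with $\theta=\theta^*=-\infty$ and $\chi_1^V=\chi_1^B=0$ for which $\|A^n\|_V/\|A^n\|_B$ is unbounded.
\item[(c)] For every positive sequence $r_n=o(n)$ there are a rank-one cocycle satisfying \textup{(5)} and a vector $v$ with $\lambda^V(x,v)=0$ such that, almost everywhere,
\[
\limsup_{n\to\infty}\frac1{r_n}\log\frac{\|A^n_xv\|_V}{\|A^n_xv\|_B}=\infty .
\]
\item[(d)] There is a cocycle, compact on both spaces and integrable on $V$, with a vector such that $\lambda^V(x,v)=0$ and $\lund^B(x,v)=-\infty$ a.e. There is another, compact on both spaces and integrable on $B$, with a vector $v\in V$ such that $\lambda^B(x,v)=0$ and $\lambda^V(x,v)=+\infty$ a.e.
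\end{itemize}
\end{aproposition}

By (a), relation \eqref{eq:trunc} is the only constraint on the two spectra, and the strict inequalities with $\kappa$ and $\theta$ cannot be relaxed. By (b), the averaging in Theorem \ref{thm:C}(b) is needed. By (c), tightness cannot be upgraded to any almost sure bound better than $o(n)$. By (d), neither moment condition can be removed from Theorem \ref{thm:C}(a), or from the almost sure statement in \cite{BPS}.

\subsection{Comments on existing results}

The closest results are \cite[Theorem A]{BPS} and \cite[Appendix A]{GTQ21}. The latter shows that exponents and Oseledets spaces agree above $\max\{\kappa^V,\kappa^B\}$. It assumes an invertible ergodic base, separable duals, density, and quasi-compactness and integrability on both spaces. Earlier, Froyland and Stancevic \cite[Theorem 3.3]{FS} showed that vectors in the Oseledets spaces of a quasi-compact cocycle keep their exponents in a weaker norm. The second identity in Theorem \ref{thm:A}(c) extends their observation. Related transfer results are proved in \cite{MNO,Kr} for delay equations and embedded subspaces, and in \cite{BGS} for rough PDEs. Corollary \ref{cor:B}(a) is a cocycle version of a lemma of Baladi and Tsujii on a single operator \cite[Lemma A.1]{BT}.

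To our knowledge, the tight comparison in Theorem \ref{thm:A}, the formulas of Theorem \ref{thm:C} and the classification in Proposition \ref{prop:D}(a) are new. Several ingredients are borrowed. The idea that all norms are equivalent on a finite-dimensional fast space underlies \cite{FS,GTQ21,BPS}. The convergence of dominant singular subspaces goes back to Raghunathan and Ruelle \cite{Ra,Ru}, and has Banach space versions in \cite{Bl,GTQ15,Lee,Za}. Lasota--Yorke inequalities are used to bound $\kappa$, for compact embeddings, by Hennion \cite{He} and in \cite[Appendix C]{GTQ14}.

Our tightness statements give no tail estimates, and they do not show that any exponent is finite. For equations driven by the stochastic Navier--Stokes flow, finiteness of $\chi_1$ and quantitative control of the normalized solution are proved in \cite{HPRY}; see also \cite{PR}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

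The main step is to run the cocycle from the distant past. The dominant parts of the ranges then stay in a fixed compact set of directions, on which any two norms are equivalent.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Singular values and determinants}

Three facts follow directly from the definition of $s_k$. First, $s_k(L_3L_2L_1)\le\|L_3\|s_k(L_2)\|L_1\|$. Second, $s_k(L)\le\|L-R\|$ if $\rank R<k$. Third,
\begin{equation}\label{eq:mono}
\|L_1v\|\le M\|L_2v\|+r\|v\|\ \text{ for all }v\quad\Longrightarrow\quad s_k(L_1)\le Ms_k(L_2)+r .
\end{equation}
For a bounded operator $L:Y\to Z$ between normed spaces, put $\Delta_0(L)=1$ and
\[
\Delta_k(L)=\sup\big\{|\det(\varphi_i(Lv_j))_{i,j=1}^k|:\ v_j\in Y,\ \varphi_i\in Z^*,\ \|v_j\|\le1,\ \|\varphi_i\|\le1\big\}.
\]
Both $\Delta_k(L)$ and $s_k(L)$ vanish exactly when $\rank L<k$. Estimates like the following are standard (compare \cite{Pi,GT,GTQ15}); we include the proof.

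\begin{lemma}\label{lem:det}\
\begin{itemize}
\item[(a)] $\Delta_k(L)\le k!\|L\|^k$, $\ \Delta_k(L^*)=\Delta_k(L)$, and $\Delta_k(L_2L_1)\le\Delta_k(L_2)\Delta_k(L_1)$.
\item[(b)] If $\|v_j\|,\|\varphi_i\|\le1$ and $v$ is a unit vector in the span of $v_1,\dots,v_k$, then
\[
|\det(\varphi_i(Lv_j))|\le k^2\Delta_{k-1}(L)\|Lv\| .
\]
\item[(c)] If $\rank L\ge k$, then $\frac12s_k(L)\le\Delta_k(L)/\Delta_{k-1}(L)\le k^2s_k(L)$. Hence $s_k(L)$ and $s_k(L^*)$ differ by a factor of at most $2k^2$.
\item[(d)] There is a bounded $R$ with $\rank R<k$ and $\|L-R\|\le2k^2s_k(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is clear and the second follows from Goldstine's theorem. For the third, we may assume that $L_1v_1,\dots,L_1v_k$ are independent. By Auerbach's lemma and the Hahn--Banach theorem, their span has a basis of unit vectors $e_i$ with biorthogonal functionals $e_i^*$ of norm one on the whole space. Then
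\begin{equation}\label{eq:auerbach}
\det(\varphi_i(L_2L_1v_j))=\det(\varphi_i(L_2e_j))\,\det(e_i^*(L_1v_j)).
\end{equation}

(b) Suppose that $G=(\varphi_i(Lv_j))$ is invertible, and write $v=\sum c_jv_j$. Then $Gc=(\varphi_i(Lv))_i$. By Cramer's rule, the entries of $G^{-1}$ are at most $\Delta_{k-1}(L)/|\det G|$ in modulus. So $1\le\sum|c_j|\le k^2\Delta_{k-1}(L)\|Lv\|/|\det G|$.

(c), (d) Choosing $v$ in (b) to minimize $\|Lv\|$ gives the upper bound in (c). If $\rank L<k$, take $R=L$, and if $k=1$, take $R=0$. Otherwise choose $v_j,\varphi_i$ in the unit balls, for $i,j\le k-1$, so that $G=(\varphi_i(Lv_j))$ has $|\det G|\ge\frac12\Delta_{k-1}(L)$. Put
\[
Rv=\sum_{i,j}(G^{-1})_{ji}\,\varphi_i(Lv)\,Lv_j .
\]
If we border $G$ with one more unit vector $v$ and unit functional $\varphi$, the determinant becomes $\det G\cdot\varphi((L-R)v)$. Hence $s_k(L)\le\|L-R\|\le2\Delta_k(L)/\Delta_{k-1}(L)\le2k^2s_k(L)$.
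\end{proof}

\subsubsection{Measurability and existence of the exponents}

In the first case of (1), let $\Yc=L(W)$ with the Borel $\sigma$-algebra of the strong operator topology. In the second case, let $\Yc$ be the norm-closed algebra generated by the range of $A$. In both cases $\Yc$ is a standard Borel space, multiplication is Borel, and every strongly lower semicontinuous function on $L(W)$ is Borel on $\Yc$.

The functions $\|L\|$, $\Delta_k(L)$ and $\sup_{\|v\|\le1}\|Lv\|'$ are strongly lower semicontinuous. So are $s_k(L)$ and $s_k'(LI)$, because strong convergence is uniform on bounded subsets of finite-dimensional spaces.

Let $\Ic$ denote the $\sigma$-algebra of invariant sets. We use Kingman's theorem in the following form. If $f_{n+l}\le f_n+f_l\circ T^n$ and $f_1^+\in L^1$, then $f_n/n\to f:=\inf_n\frac1n\E[f_n\mid\Ic]$ almost everywhere, and $\frac1n\int_Yf_n\to\int_Yf$ for every invariant set $Y$.

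By Lemma \ref{lem:det}(a), the limit $\Sigma_k=\lim\frac1n\log\Delta_k(A^n)$ exists. By Lemma \ref{lem:det}(c), $\chi_k$ exists and equals $\Sigma_k-\Sigma_{k-1}$ where $\Sigma_{k-1}>-\infty$. Elsewhere some earlier $\chi_j$ is $-\infty$, and so is $\chi_k$. Finally, (2) and the Borel--Cantelli lemma give $\log^+\|A_{T^nx}\|=o(n)$ almost everywhere.

\subsection{Main Proposition}

We begin with a deterministic statement.

\begin{lemma}\label{lem:compact}
Let $Y,S$ be normed spaces, $Z$ a Banach space, and $J:Z\to S$ bounded and injective. For large $n$, let $L_n:Y\to Z$ and $B_n:Y\to Y$ be bounded operators with
\[
L_{n+1}=L_nB_n,\qquad\log^+\|B_n\|=o(n).
\]
Suppose that $\chi_k=\lim\frac1n\log s_k(L_n)\in[-\infty,\infty)$ exists for each $k$, and let $\beta>\inf_k\chi_k$. Then there is $M<\infty$ such that, for all large $n$,
\[
\|L_nv\|\le M\|JL_nv\|+e^{\beta n}\|v\|\qquad\text{for all }v\in Y .
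\]
\end{lemma}

\begin{proof}
Let $p$ be the number of $k$ with $\chi_k\ge\beta$. If $p=0$, then $\|L_n\|\le e^{\beta n}$ for large $n$ and we are done. Otherwise fix $\chi_{p+1}<a<b<\beta$. For $n\ge n_0$, Lemma \ref{lem:det}(d) gives $R_n$ of rank at most $p$ with $\|L_n-R_n\|\le e^{an}$. Increasing $n_0$, there is also a $p$-dimensional subspace $U_n$ on which $\|L_nu\|\ge2e^{bn}\|u\|$. Then $\|R_nu\|\ge e^{bn}\|u\|$ on $U_n$, so the range $E_n$ of $R_n$ equals $R_nU_n$.

Let $e\in E_{n+1}$. Write $e=R_{n+1}u$ with $\|u\|\le e^{-b(n+1)}\|e\|$. Since
\[
e-R_nB_nu=(L_n-R_n)B_nu-(L_{n+1}-R_{n+1})u ,
\]
we obtain $\dist(e,E_n)\le\e_n\|e\|$, where $\e_n=(e^{an}\|B_n\|+e^{a(n+1)})e^{-b(n+1)}$ is summable. Iterating, each unit vector of $E_n$ with $n\ge N$ lies within $\eta_N=\prod_{j\ge N}(1+\e_j)-1$ of $E_N$.

Thus the set $\mathcal K$ of unit vectors in $\bigcup_{n\ge n_0}E_n$ lies within $\eta_N$ of the finite-dimensional space $E_{n_0}+\dots+E_N$, and $\eta_N\to0$. As $Z$ is complete, the closure of $\mathcal K$ is a compact subset of the unit sphere. On it, $\|J\cdot\|$ has a positive minimum $1/M$. Therefore
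\[
\|L_nv\|\le M\|JR_nv\|+e^{an}\|v\|\le M\|JL_nv\|+(1+M\|J\|)e^{an}\|v\| ,
\]
and the claim follows because $a<\beta$.
\end{proof}

To treat both norms at once, define
\[
\|w\|_+=\|w\|+\|w\|',\qquad\|w\|_-=\inf\{\|w_1\|+\|w_2\|':w=w_1+w_2\}.
\]
Both $\|\cdot\|$ and $\|\cdot\|'$ lie between $\|\cdot\|_-$ and $\|\cdot\|_+$. Lower semicontinuity of $\|\cdot\|'$ has two consequences. First, $Z=\{w:\|w\|'<\infty\}$ is complete under $\|\cdot\|_+$. Second, $\|\cdot\|_-$ is a norm: if $\|w\|_-=0$, then $w$ is a limit in $W$ of vectors $w_2$ with $\|w_2\|'\to0$, so $\|w\|'=0$.

For $L\in L(W)$ and $r>0$, let $\mathsf M(L,r)$ be the least $M\ge1$ such that
\[
\|Lv\|_+\le M\|Lv\|_-+r\|v\|\qquad\text{for all }v\in W ,
\]
with $\mathsf M(L,r)=\infty$ if there is none. Since $\|\cdot\|_+$ is lower semicontinuous and $\|\cdot\|_-$ is continuous, $\mathsf M(\cdot,r)$ is strongly lower semicontinuous.

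\begin{proposition}[Main Proposition]\label{prop:main}
For each $\beta\in\R$, the sequence $M_n(x)=\mathsf M(A^n_x,e^{\beta n})$ is tight on $\{\kappa<\beta\}$.
\end{proposition}

\begin{proof}
The claim depends only on the law of the stationary sequence $(A_{T^jx})_{j\ge0}$ in $\Yc$. By Kolmogorov's theorem, this law extends to a measure $\PP$ on $\Omega=\Yc^\Z$ that is invariant under the shift $\sigma$. So it suffices to prove the claim on $\Omega$. Write $\omega_{[i,j)}=\omega_{j-1}\cdots\omega_i$ and $\Omega_\beta=\{\kappa<\beta\}$.

The sequences $\log\Delta_k(\omega_{[0,n)})$ and $\log\Delta_k(\omega_{[-n,0)})$ are subadditive over $\sigma$ and $\sigma^{-1}$ respectively. They have the same conditional expectations given the invariant sets, hence the same growth rate. It follows that $\frac1n\log s_k(\omega_{[-n,0)})\to\chi_k(\omega)$ almost surely.

By (3) and stationarity, for a.e.\ $\omega$ there is $N$ such that $\omega_{[-N,0)}:W\to Z$ is bounded. For $n>N$, let $L_n$ be $\omega_{[-n,0)}$ regarded as a map $W\to Z$. Then
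\[
s_k(\omega_{[-n,0)})\le s_k(L_n)\le\|\omega_{[-N,0)}\|_{W\to Z}\;s_k(\omega_{[-n,-N)}).
\]
As $\chi_k$ is invariant, $\frac1n\log s_k(L_n)\to\chi_k(\omega)$. Also $L_{n+1}=L_n\omega_{-n-1}$, and $\log^+\|\omega_{-n-1}\|=o(n)$. Apply Lemma \ref{lem:compact} with $J$ the inclusion $Z\to(W,\|\cdot\|_-)$. It shows that almost every point of $\Omega_\beta$ lies in one of the increasing sets
\[
G_c=\{\omega:\mathsf M(\omega_{[-n,0)},e^{\beta n})\le c\text{ for all }n\ge c\},\qquad c\in\N .
\]

Now $(\sigma^n\omega)_{[-n,0)}=\omega_{[0,n)}$. Hence $M_n(\omega)\le c$ whenever $n\ge c$ and $\sigma^n\omega\in G_c$. For $n\ge c$ this gives
\[
\PP(\Omega_\beta\cap\{M_n>c\})\le\PP(\Omega_\beta\setminus G_c),
\]
and the right side tends to $0$ as $c\to\infty$. By Birkhoff's theorem, the upper density of $\{n:M_n(\omega)>c\}$ is at most $\PP(\Omega\setminus G_c\mid\Ic)(\omega)$. This tends to $0$ almost surely on $\Omega_\beta$.
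\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of \textup{(a)}]
The two inequalities follow from the definition of $M_n$. If $\lund(x,v)>\beta$, then $e^{\beta n}\|v\|\le\frac12\|A^n_xv\|$ for large $n$, which gives the bounds on the ratio.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We may assume that $\|I\|\le1$. It suffices to work on $Y=\{\kappa<\beta<\chi_k\}$ for a fixed rational $\beta$. Let $P:W\to(W,\|\cdot\|_-)$ be the identity map, and let $s_k^+$ denote singular values with $\|\cdot\|_+$ on the target. Both $s_k(A^n)$ and $s_k'(A^nI)$ lie between $s_k(PA^nI)$ and $s_k^+(A^n)$. So it is enough to show that
\[
Q_n=s_k^+(A^n)/s_k(PA^nI)
\]
is tight on $Y$. When $M_n<\infty$, \eqref{eq:mono} gives
\begin{equation}\label{eq:out}
s_k^+(A^n_x)\le M_n(x)s_k(PA^n_x)+e^{\beta n}.
\end{equation}

To insert $I$, we pass to adjoints. We have $(A^{n+1}_x)^*=(A^n_x)^*A_{T^nx}^*$, and $I^*$ is injective by (4). By Lemma \ref{lem:det}(c), the singular values of $(A^n_x)^*$ have growth rates $\chi_j(x)$. For a.e.\ $x\in Y$, Lemma \ref{lem:compact} therefore gives $K=K(x)<\infty$ such that, for large $n$,
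\[
\|(A^n_x)^*\varphi\|\le K\|I^*(A^n_x)^*\varphi\|+e^{\beta n}\|\varphi\|\qquad\text{for all }\varphi\in W^* .
\]
Take $\varphi=P^*\psi$, and use $\|P\|\le1$, \eqref{eq:mono} and Lemma \ref{lem:det}(c). This yields $s_k(PA^n_x)\le4k^4Ks_k(PA^n_xI)+2k^2e^{\beta n}$. With \eqref{eq:out},
\[
s_k^+(A^n_x)\le4k^4KM_n(x)\,s_k(PA^n_xI)+(1+2k^2M_n(x))e^{\beta n}.
\]
Fix $c$. Since $\chi_k>\beta$, the last term is at most $\frac12s_k^+(A^n_x)$ for all large $n$ with $M_n(x)\le c$. Hence the measurable function $K_c=\limsup_nQ_n\mathbf 1_{\{M_n\le c\}}$ is finite a.e.\ on $Y$.

For $c'>K_c(x)$, the upper density of $\{n:Q_n(x)>c'\}$ is at most that of $\{n:M_n(x)>c\}$. Also, by Fatou's lemma,
\[
\limsup_nm(Y\cap\{Q_n>c'\})\le\limsup_nm(Y\cap\{M_n>c\})+m(Y\cap\{K_c\ge c'\}).
\]
Let $c'\to\infty$ and then $c\to\infty$, and apply Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
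We have $s_k'(A^nI)\le C\|I\|s_k(A^n)$ and $\chi_k\ge\kappa$. Where $\chi_k>\kappa$, part (b) shows that $s_k(A^n_x)/s_k'(A^n_xI)$ is bounded along a subsequence. This proves the first identity.

For the second, clearly $\lbar{}'\le\lbar$. Fix $x$ at which Definition \ref{def:tight}(ii) holds for $(M_n)$ for every rational $\beta>\kappa(x)$, and at which the Birkhoff averages of $\log^+\|A\|$ converge to some $\Lambda<\infty$. Let $v\in W$, let $u>\max\{\kappa(x),\lbar{}'(x,v)\}$, and choose a rational $\beta\in(\kappa(x),u)$.

Given $\e\in(0,1)$, choose $c$ so that $\{n:M_n(x)>c\}$ has upper density less than $\e$. For every large $n$ there is then $j\in[(1-\e)n,n]$ with $M_j(x)\le c$. By (a), $\|A^j_xv\|\le e^{uj}$ once $n$ is large, and so
\[
\log\|A^n_xv\|\le uj+\sum_{(1-\e)n\le i<n}\log^+\|A_{T^ix}\| .
\]
Thus $\lbar(x,v)\le u+\e(|u|+\Lambda)$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
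(a) Apply Theorem \ref{thm:A} on each $W_i$, with $D=W_1\cap W_2$ and with $\|\cdot\|'$ the norm of $W_1+W_2$. The quantities $s_k'(A^nI)$, and $\lbar{}'(x,v)$ for $v\in D$, do not depend on $i$. The identities follow from part (c) of the theorem. They show that $\chi_k^{W_1}>\bar\kappa$ implies $\chi_k^{W_2}>\bar\kappa$, so tightness follows from part (b).

(b) Rescale so that $\|v_j\|,\|\varphi_i\|\le1$. Take $D=\ell^1$, $Ie_j=2^{-j}v_j$ and $\|w\|'=\sup_i2^{-i}|\varphi_i(w)|$. Let $d_{\mathbf{ij}}(n)$ be the modulus of the determinant in the statement, so that $d_{\mathbf{ij}}(n)\le\Delta_k(A^n_x)$. The space $(W,\|\cdot\|')$ embeds isometrically in $c_0$. By multilinearity, the value of $\Delta_k$ for $A^n_xI:\ell^1\to(W,\|\cdot\|')$ is therefore
\[
\sup_{\mathbf i,\mathbf j}2^{-|\mathbf i|-|\mathbf j|}d_{\mathbf{ij}}(n),\qquad\text{where }|\mathbf i|=i_1+\dots+i_k .
\]
Apply Theorem \ref{thm:A}(b) to the indices $1,\dots,k$, together with Lemma \ref{lem:det}(c). For a.e.\ $x\in\{\chi_k>\kappa\}$ there is $c$ such that, for infinitely many $n$, some pair $(\mathbf i,\mathbf j)$ satisfies
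\[
2^{-|\mathbf i|-|\mathbf j|}d_{\mathbf{ij}}(n)\ge\Delta_k(A^n_x)/c>0 .
\]
This forces $2^{|\mathbf i|+|\mathbf j|}\le c$, so a single pair occurs infinitely often. For that pair the upper limit equals $\Sigma_k=\chi_1+\dots+\chi_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Without quasi-compactness there is no finite-dimensional fast space. We use instead the fact that whatever grows faster than $\theta$ must be charged to the $B$-norm term of a Lasota--Yorke inequality.

First observe that $\delta(L)\le\|L\|_V$ and $\delta^*(L)\le\|L\|_B$. Composing the defining inequalities and inclusions shows that $\delta$ and $\delta^*$ are submultiplicative. They are Borel, because
\[
\delta(L)=\inf_{c\in\N}\sup_{v\in\Ball_V}(\|Lv\|_V-c\|v\|_B),\qquad
\delta^*(L)=\inf_{c\in\N}\sup_{w\in\Ball_B}\dist_B(Lw,c\Ball_V),
\]
and the suprema are strongly lower semicontinuous on $L(V)$ and $L(B)$ respectively. So $\theta$ and $\theta^*$ exist and are invariant, by Kingman's theorem.

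\subsection{Exponents of vectors}

\begin{proof}[Proof of \textup{(a)}]
Let $g=\max\{1,\|A\|_V,\|A\|_B\}$, $G_n=\prod_{i<n}g\circ T^i$ and $\Lambda=\E[\log g\mid\Ic]$. For $c\in\N$, let $\rho_n^c(x)\le G_n(x)$ be the least nonnegative number such that
\begin{equation}\label{eq:LY}
\|A^n_xv\|_V\le\rho_n^c(x)\|v\|_V+cnG_n(x)\|v\|_B\qquad\text{for all }v\in V .
\end{equation}
It is measurable for the same reason as $\delta$. Apply \eqref{eq:LY} at $(x,n)$ and at $(T^nx,l)$. The resulting coefficient of $\|v\|_B$ is at most $c(n+l)G_{n+l}(x)$, so $\rho^c_{n+l}(x)\le\rho_l^c(T^nx)\rho_n^c(x)$. Since $\rho_n^c\downarrow\delta(A^n)$ as $c\to\infty$, Kingman's theorem and monotone convergence give
\[
\theta^c:=\lim_n\frac1n\log\rho_n^c=\inf_n\frac1n\E[\log\rho_n^c\mid\Ic]\ \downarrow\ \theta\qquad\text{as }c\to\infty .
\]

Fix $c$ and a rational $\beta$, and work on the invariant set $\{\theta^c<\beta\}$. We use a classical temperedness argument. The function $h=\sup_{l\ge0}(\log\rho_l^c-\beta l)$ is finite and nonnegative, and $h\le\log g+|\beta|+h\circ T$. So $h\circ T-h$ has integrable negative part. By Birkhoff's theorem $h(T^jx)/j$ converges in $[0,\infty]$, and by Poincar\'e recurrence the limit is $0$. Thus $\log\rho_l^c(T^jx)\le\beta l+o(j)$, uniformly in $l$.

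Let $\e\in(0,1)$ and $j=\lfloor(1-\e)n\rfloor$. Applying \eqref{eq:LY} at $(T^jx,n-j)$, we obtain, for a.e.\ $x$ and all $v\in V$,
\begin{equation}\label{eq:window}
\|A^n_xv\|_V\le e^{\e\beta n+o(n)}\|A^j_xv\|_V+e^{\e\Lambda n+o(n)}\|A^j_xv\|_B .
\end{equation}

Suppose that $\lambda:=\lbar{}^V(x,v)>\theta(x)$, and choose $c,\beta$ with $\theta^c(x)<\beta<\lambda$. The first term on the right of \eqref{eq:window} has growth rate at most $\e\beta+(1-\e)\lambda<\lambda$. Hence, along any sequence of $n$ on which $\frac1n\log\|A^n_xv\|_V\to\lambda$,
\[
\liminf\frac1j\log\|A^j_xv\|_B\ge\frac{\lambda-\e\Lambda}{1-\e}.
\]
Letting $\e\to0$ gives $\lbar{}^B(x,v)\ge\lambda$, and the reverse inequality is trivial. If $\lambda^V(x,v)$ exists, we may use all $n$. Then $j$ takes every large integer value, and $\lund^B(x,v)\ge\lambda$. If $\lambda^B(x,v)$ exists, then $\lund^V(x,v)\ge\lambda^B(x,v)=\lambda$.
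\end{proof}

\subsection{Singular values}

The next lemma carries a Lasota--Yorke inequality over to determinants.

\begin{lemma}\label{lem:LYdet}
Let $L_1,L_2,J$ be bounded operators such that $\|L_2w\|\le\rho\|w\|+c\|Jw\|$ for all $w$ in the target space of $L_1$. If $L_1$ and $L_2$ have rank at least $k$, then
\[
\frac{\Delta_k(L_2L_1)}{\Delta_k(L_2)\Delta_k(L_1)}\le\frac{4k^4}{s_k(L_2)}\Big(\rho+c\,\frac{s_k(JL_1)}{s_k(L_1)}\Big).
\]
\end{lemma}

\begin{proof}
Take $v_j,\varphi_i$ in the unit balls with $\det(\varphi_i(L_2L_1v_j))\ne0$. Let $d_2$ and $d_1$ be the moduli of the first and second factors on the right of \eqref{eq:auerbach}. Choose a unit vector $v$ in the span of the $v_j$ with $\|JL_1v\|\le s_k(JL_1)$. Apply Lemma \ref{lem:det}(b) to $L_2$ and the vector $L_1v/\|L_1v\|$, and parts (b) and (c) to $L_1$:
\[
d_2\le k^2\Delta_{k-1}(L_2)\Big(\rho+c\,\frac{s_k(JL_1)}{\|L_1v\|}\Big),\qquad
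d_1\le k^2\Delta_{k-1}(L_1)\min\{s_k(L_1),\|L_1v\|\}.
\]
Multiplying and taking the supremum,
\[
\Delta_k(L_2L_1)\le k^4\Delta_{k-1}(L_2)\Delta_{k-1}(L_1)\big(\rho s_k(L_1)+cs_k(JL_1)\big).
\]
Now divide by $\Delta_k(L_i)\ge\frac12\Delta_{k-1}(L_i)s_k(L_i)$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $\iota:V\to B$ be the inclusion and $C_k=32k^{10}$. We treat $V$ first, and put $Q_n=s_k^V(A^n)/s_k^{VB}(A^n)$. It suffices to work on the invariant set $Y=\{\theta<\beta,\ \beta+2\e<\chi_k^V\}$, for rational $\beta$ and $\e>0$.

On $Y$ we have $\Sigma_k\ge k\beta$, so $f_n=\log\Delta_k(A^n|_V)$ is integrable there. For $n,N\ge1$ define
\[
d_{n,N}=f_n+f_N\circ T^n-f_{n+N}\ge0 .
\]
By invariance of $m$, telescoping and Kingman's theorem,
\begin{equation}\label{eq:cesaro}
\lim_{K\to\infty}\frac1K\sum_{n=1}^K\int_Yd_{n,N}=\int_Yf_N-N\int_Y\Sigma_k=:N\eta_N,\qquad\text{where }\eta_N\to0 .
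\end{equation}
Let $Y_{N,c}$ be the set of $x\in Y$ such that
\[
s_k^V(A^N_x)\ge2C_ke^{(\beta+\e)N}\quad\text{and}\quad\|A^N_xv\|_V\le e^{\beta N}\|v\|_V+c\|v\|_B\ \text{ for all }v\in V .
\]
By the definitions of $\chi_k^V$ and $\theta$, we have $\lim_{N\to\infty}\lim_{c\to\infty}m(Y\setminus Y_{N,c})=0$.

Suppose that $T^nx\in Y_{N,c}$ and $d_{n,N}(x)\le\e N$. Apply Lemma \ref{lem:LYdet} with $L_1=A^n_x$, $L_2=A^N_{T^nx}$ and $J=\iota$:
\begin{equation}\label{eq:onestep}
e^{-\e N}\le e^{-d_{n,N}(x)}\le\frac{C_k}{2C_ke^{(\beta+\e)N}}\Big(e^{\beta N}+\frac c{Q_n(x)}\Big).
\end{equation}
Hence $Q_n(x)\le ce^{-\beta N}$. By \eqref{eq:cesaro} and Markov's inequality,
\[
\limsup_{K\to\infty}\frac1K\sum_{n=1}^Km\big(Y\cap\{Q_n>ce^{-\beta N}\}\big)\le m(Y\setminus Y_{N,c})+\frac{\eta_N}\e .
\]
Let $c\to\infty$ and then $N\to\infty$. This proves the claim for $V$.

For $B$, define $Y$, $f_n$ and $Q_n$ with $B,\theta^*$ in place of $V,\theta$. Put $d_{n,N}=f_N+f_n\circ T^N-f_{n+N}$, which again satisfies \eqref{eq:cesaro}. Define $Y_{N,c}$ by the conditions
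\[
s_k^B(A^N_x)\ge2C_ke^{(\beta+\e)N}\quad\text{and}\quad\sup_{w\in\Ball_B}\dist_B(A^N_xw,c\Ball_V)\le e^{\beta N}.
\]
The second condition implies $\|(A^N_x)^*\varphi\|\le e^{\beta N}\|\varphi\|+c\|\iota^*\varphi\|$ for all $\varphi\in B^*$.

Suppose that $x\in Y_{N,c}$ and $d_{n,N}(x)\le\e N$. Apply Lemma \ref{lem:LYdet} with $L_1=(A^n_{T^Nx})^*$, $L_2=(A^N_x)^*$ and $J=\iota^*$. Removing the adjoints leaves $\Delta_k$ unchanged, and changes each of the three singular values by a factor of at most $2k^2$. Since $4k^4(2k^2)^3=C_k$, we obtain \eqref{eq:onestep} with $Q_n(T^Nx)$ in place of $Q_n(x)$. As $m$ and $Y$ are invariant, the proof ends as before.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of \textup{(c)}]
Clearly $\mu_k\le\min\{\chi_k^V,\chi_k^B\}$. If $(Q_n)$ is tight on average on $Y$, then Fatou's lemma gives $\liminf_nQ_n<\infty$ a.e.\ on $Y$. So by (b), $\mu_k=\chi_k^V$ on $\{\chi_k^V>\theta\}$, and $\mu_k=\chi_k^B$ on $\{\chi_k^B>\theta^*\}$. It remains to show that $\theta\le\kappa^V$, and that $\theta^*\le\kappa^B$ when $V$ is dense.

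Apply Theorem \ref{thm:A}(a) with $W=V$ and $\|\cdot\|'=\|\cdot\|_B$. For a.e.\ $x$ with $\kappa^V(x)<\beta$, there are infinitely many $n$ with $M_n(x)<\infty$. For these $n$,
\[
\|A^n_xv\|_V\le e^{\beta n}\|v\|_V+M_n(x)\|A^n_x\|_B\|v\|_B ,
\]
so $\delta(A^n_x)\le e^{\beta n}$. Hence $\theta\le\kappa^V$.

Suppose that $V$ is dense. If $R\in L(B)$ has finite rank, then $R\Ball_B$ lies arbitrarily close to a finite subset of $V$. So $\delta^*(L)\le\|L-R\|_B$. By Lemma \ref{lem:det}(d), $\delta^*(A^n)\le2k^2s_k^B(A^n)$ for every $k$, and hence $\theta^*\le\kappa^B$.

It follows that $\chi_k^V=\max\{\mu_k,\kappa^V\}$ and $\chi_k^B=\max\{\mu_k,\kappa^B\}$. This gives \eqref{eq:trunc} and the last assertion.
\end{proof}

\section{Proof of Proposition \ref{prop:D}}\label{sec:sharp}

In each example $V$ and $B$ have a common orthogonal basis, so it suffices to specify the norms of the basis vectors.

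\begin{proof}[Proof of \textup{(a)}]
Put $t_k=\min\{p_k,q_k\}$. The hypothesis implies $p_k=\max\{t_k,p_\infty\}$ and $q_k=\max\{t_k,q_\infty\}$. Let $a_j=e^{p_\infty}$ if $p_\infty$ is finite, and $a_j=1/j$ otherwise. Define $b_j$ from $q_\infty$ in the same way. Choose $\e_j>0$ with $\e_jb_j^{i'}\le e^{-j^2}a_j^i$ for all $0\le i,i'\le j$.

The basis consists of vectors $f_k$, $k\ge1$, of norm one in both spaces, and vectors $e_{j,i}$, $j\ge1$, $0\le i\le j$, with
\[
\|e_{j,i}\|_V=a_j^i,\qquad\|e_{j,i}\|_B=\e_jb_j^i .
\]
Let $Af_k=e^{t_k}f_k$, $Ae_{j,i}=e_{j,i+1}$ for $i<j$, and $Ae_{j,j}=0$. On the span of the $e_{j,i}$ in $V$, the nonzero singular values of $A^n$ are the numbers $a_j^n$ with $j\ge n$. These all equal $e^{np_\infty}$ if $p_\infty$ is finite, and are at most $n^{-n}$ otherwise. So $\chi_k^V=p_k$, and likewise $\chi_k^B=q_k$.

The vector $v=\sum_jj^{-1}e_{j,0}$ satisfies $\|A^nv\|_V^2=\sum_{j\ge n}j^{-2}a_j^{2n}$ and $\|A^nv\|_B\le e^{-n^2}\|v\|_V$. Hence $\lambda^V(v)=p_\infty=\kappa^V$ and $\lambda^B(v)=-\infty$. Theorem \ref{thm:C}(a) and (c) then force $\theta=\kappa^V$.
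\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Use the same shift on blocks $e_{j,i}$, $0\le i\le j^3$. Let $\|e_{j,i}\|_V=e^{i/j}$. Let $\|e_{j,i}\|_B=e^{i/j}$ for $i<j^3$, and $\|e_{j,j^3}\|_B=1$. Then $A:B\to V$ is bounded, so $\theta=\theta^*=-\infty$. In either space, $1\le\|A^n\|\le e^{n^{2/3}}$. For $n=j^3$ we have $\|A^n\|_V=e^{n/j}$ and $\|A^n\|_B\le e^{n/(j+1)}$, so the ratio is at least $e^{j^2/(j+1)}$.
\end{proof}

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
Let $T$ be the shift on sequences $x=(N_0,N_1,\dots)$ of independent copies of a positive integer random variable $N$. Take $\|e_j\|_V=1$, $\|e_j\|_B=e^{-j}$ for $j\ge1$, and $A_xv=v_{N_0}e_{N_1}$. Then $\|A_x\|_V=1$ and $\|A_x\|_B\le e^{N_0}$. If $v\in V$ has no zero coordinate, then $A^n_xv=v_{N_0}e_{N_n}$. Thus $\lambda^V(x,v)=0$ and
\[
\log\big(\|A^n_xv\|_V/\|A^n_xv\|_B\big)=N_n .
\]
If $\E N=\infty$, then $\limsup N_n/n=\infty$ almost surely. This is the first example in (d).

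For (c), put $r_n'=\sqrt{nr_n}$, so that $r_n'=o(n)$ and $r_n'/r_n\to\infty$. For $i\ge1$ choose $n_i\ge4^i$ with $\max_{n\le n_i}r_n'\le4^{-i}n_i$. Build the law of $N$ by placing mass $2^i/n_i$ at $\lceil4^{-i}n_i\rceil$ for each $i$, and the remaining mass at $1$. Then $\E N\le3$, so (5) holds. On the other hand, $\sum_nm\{N_n\ge r_n'\}\ge2^i$ for every $i$. By the second Borel--Cantelli lemma, $N_n\ge r_n'$ infinitely often, almost surely.

For the second example in (d), let $m\{N\ge j\}=1/j$ for $j\ge1$. Take $\|e_j\|_B=1$ and $\|e_j\|_V=e^{j^2}$ for $j\ge0$, and
\[
A_xv=v_0e_{N_0}+\sum_{j\ge0}\frac{v_j}{j+1}e_j .
\]
This operator is compact on both spaces, and $\|A_x\|_B\le2$. We compute
\[
A^n_xe_0=e_0+\sum_{i<n}(N_i+1)^{-(n-1-i)}e_{N_i},
\]
so $1\le\|A^n_xe_0\|_B\le3$. Let $K_n=\max_{i<n}N_i$. By the Borel--Cantelli lemma, almost surely $K_n\ge n^{3/4}$ for all large $n$. For large $n$ we therefore have
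\[
\log\|A^n_xe_0\|_V\ge K_n^2-n\log(K_n+1)\ge\tfrac12n^{3/2}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

In the two applications of \cite{BPS}, namely passive scalars and the linearized 2d Navier--Stokes equations, the cocycle is compact and integrable on each space of a Sobolev scale. Corollary \ref{cor:B}(a) therefore upgrades the equality of the finite exponents there to a tight comparison of singular values. For passive scalars we can also remove the moment assumptions.

Fix $\nu>0$. Let $u:X\times[0,\infty)\times\T^d\to\R^d$ be measurable and divergence free in space, with $u(x,t+1,\cdot)=u(Tx,t,\cdot)$. This covers both stationary and time-periodic velocity fields. Assume that
\[
U(x)=\|u(x,\cdot,\cdot)\|_{L^\infty([0,1]\times\T^d)}<\infty\qquad\text{for every }x .
\]
Let $f_t$ solve
\[
\partial_tf+u\cdot\nabla f=\nu\Delta f
\]
with data $f_0$ in the space $L^2_0$ of mean-zero $L^2$ functions, and define $A_xf_0=f_1$. We use the homogeneous norms $\|f\|_{H^s}=\|(-\Delta)^{s/2}f\|_{L^2}$.

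\begin{atheorem}\label{thm:E}
The cocycle $A$ is integrable on $L^2_0$ with $\kappa=-\infty$. For a.e.\ $x$, the limit $\lambda(x,f_0)=\lim_{t\to\infty}\frac1t\log\|f_t\|_{L^2}$ exists in $[-\infty,0]$ for all $f_0\in L^2_0$. Moreover:
\begin{itemize}
\item[(a)] For every $s\le1$ and $f_0\in L^2_0$, the sequence $|\log\|f_n\|_{H^s}-\log\|f_n\|_{L^2}|$ is tight on $\{x:\lambda(x,f_0)>-\infty\}$. This holds for every $s\in\R$ if, for each $x$, all spatial derivatives of $u$ are bounded on $[0,1]\times\T^d$.
\item[(b)] If $\log^+U\in L^1(m)$, then for a.e.\ $x$, all $f_0\in L^2_0$ and all $s\le1$,
\[
\lim_{t\to\infty}\frac1t\log\|f_t\|_{H^s}=\lambda(x,f_0).
\]
\end{itemize}
\end{atheorem}

\begin{proof}
The Galerkin approximations are measurable in $x$ and converge weakly to the unique solution. So (1) holds, and the following computations may be carried out on the approximations. On $[0,1]$, with $L^2$ norms,
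\[
\|f_t\|^2+2\nu\int_0^t\|\nabla f_r\|^2\,\dee r=\|f_0\|^2,\qquad
\frac{\dee}{\dee t}\|\nabla f\|^2\le-2\nu\|\Delta f\|^2+2U\|\nabla f\|\|\Delta f\|\le\frac{U^2}{2\nu}\|\nabla f\|^2 .
\]
In particular $\|A_x\|\le1$. Put $\tau=(1+U^2/\nu)^{-1}$. Gr\"onwall's inequality gives $\|\nabla f_1\|^2\le e^{1/2}\|\nabla f_r\|^2$ for $r\in[1-\tau,1]$. Averaging over $r$,
\begin{equation}\label{eq:H1}
\|f_1\|_{H^1}^2\le\nu^{-1}(1+U^2/\nu)\|f_0\|_{L^2}^2 .
\end{equation}
So $A_x$ is compact. Ruelle's MET \cite{Ru} states that an integrable cocycle of compact operators on a separable Hilbert space has $\kappa=-\infty$, and that for a.e.\ $x$ the limit $\lambda(x,v)$ exists for every $v$. Since $\|f_t\|_{L^2}$ is nonincreasing, the limit also exists along real times.

(a) Every $H^s$ norm is lower semicontinuous on $L^2_0$. For $s\le1$ it satisfies (3) by \eqref{eq:H1}. For smooth $u$ and any $s$, it satisfies (3) by parabolic regularity. Apply Theorem \ref{thm:A}(a) on each set $\{\lambda(\cdot,f_0)>\beta\}$ with $\beta$ rational.

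(b) We have $\log^+U(T^nx)=o(n)$ almost everywhere. Applying \eqref{eq:H1} on $[t-1,t]$ gives
\[
\|f_t\|_{L^2}\le\|f_t\|_{H^1}\le e^{o(t)}\|f_{t-1}\|_{L^2}.
\]
This proves the claim for $s\in[0,1]$, and for all $s\le1$ when $\lambda(x,f_0)=-\infty$. In the remaining case $s<0$ and $\lambda(x,f_0)$ is finite. The claim then follows from $\|f\|_{H^s}\le\|f\|_{L^2}$ and the interpolation inequality $\|f\|_{L^2}^{1-s}\le\|f\|_{H^s}\|f\|_{H^1}^{-s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} V.~Baladi and M.~Tsujii. Dynamical determinants and spectrum for hyperbolic diffeomorphisms. \emph{Contemp. Math.}, 469:29--68, 2008.

\bibitem{BGS} A.~Blessing Neam\c tu, M.~Ghani Varzaneh, and T.~Seitz. A mild rough Gronwall lemma with applications to non-autonomous evolution equations. arXiv:2503.03628.

\bibitem{Bl} A.~Blumenthal. A volume-based approach to the multiplicative ergodic theorem on Banach spaces. \emph{Discrete Contin. Dyn. Syst.}, 36(5):2377--2403, 2016.

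\bibitem{BPS} A.~Blumenthal and S.~Punshon-Smith. On the norm equivalence of Lyapunov exponents for regularizing linear evolution equations. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem{FS} G.~Froyland and O.~Stancevic. Metastability, Lyapunov exponents, escape rates, and topological entropy in random dynamical systems. \emph{Stoch. Dyn.}, 13(4):1350004, 2013.

\bibitem{GTQ14} C.~Gonz\'alez-Tokman and A.~Quas. A semi-invertible operator Oseledets theorem. \emph{Ergodic Theory Dynam. Systems}, 34(4):1230--1272, 2014.

\bibitem{GTQ15} C.~Gonz\'alez-Tokman and A.~Quas. A concise proof of the multiplicative ergodic theorem on Banach spaces. \emph{J. Mod. Dyn.}, 9:237--255, 2015.

\bibitem{GTQ21} C.~Gonz\'alez-Tokman and A.~Quas. Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles. \emph{J. Eur. Math. Soc.}, 23(10):3419--3457, 2021.

\bibitem{GT} S.~A. Goreinov and E.~E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. \emph{Contemp. Math.}, 280:47--51, 2001.

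\bibitem{HPRY} M.~Hairer, S.~Punshon-Smith, T.~Rosati, and J.~Yi. Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes equations. arXiv:2411.10419.

\bibitem{He} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.}, 118:627--634, 1993.

\bibitem{Kr} M.~Kryspin. Oseledets decomposition on sub semiflows. arXiv:2401.08823.

\bibitem{Lee} G.~Lee. Constructing the Oseledets decomposition with subspace growth estimates. arXiv:2110.13226.

\bibitem{MNO} J.~Mierczy\'nski, S.~Novo, and R.~Obaya. Lyapunov exponents and Oseledets decomposition in random dynamical systems generated by systems of delay differential equations. \emph{Commun. Pure Appl. Anal.}, 19(4):2235, 2020.

\bibitem{Pi} A.~Pietsch. $s$-Numbers of operators in Banach spaces. \emph{Studia Math.}, 51:201--223, 1974.

\bibitem{PR} S.~Punshon-Smith and T.~Rosati. Unique ergodicity of projective cocycles over the 2D stochastic Navier--Stokes equations. arXiv:2609.01697.

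\bibitem{Ra} M.~S. Raghunathan. A proof of Oseledec's multiplicative ergodic theorem. \emph{Israel J. Math.}, 32(4):356--362, 1979.

\bibitem{Ru} D.~Ruelle. Characteristic exponents and invariant manifolds in Hilbert space. \emph{Ann. of Math.}, 115:243--290, 1982.

\bibitem{Th} P.~Thieullen. Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 4:49--97, 1987.

\bibitem{Za} A.~Zaidan. Effective multiplicative ergodic theorems for Banach space cocycles. arXiv:2610.31921.

\end{thebibliography}

\end{document}
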